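\documentclass{article}

\title{Tur\'an-type bounds for unavoidable patterns\\ in locally balanced colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\er}[1]{\mathbb{E}\left[#1\right]}

\begin{document}
\maketitle

\begin{abstract}
How many red and blue neighbours must each vertex of a two-coloured $K_n$ have in order to force a homogeneous $t$-blow-up of an alternating $4$-cycle? We show that $Cn^{1-1/t}$ of each suffice, and that $n/4+Cn^{1-1/t}$ of each force an induced $K_{t,t}$ in one colour. This solves a problem of Gir\~ao and Munh\'a Correia, with a constant $C$ that does not depend on $t$.
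\end{abstract}

\section{Introduction}

By Ramsey's theorem, a large red--blue complete graph contains a large monochromatic clique. To force a pattern that uses both colours, one has to assume that neither colour is rare. Confirming a conjecture of Bollob\'as, Cutler and Mont\'agh~\cite{CM} showed that if each colour has at least $\eps n^2$ edges and $n$ is large, then there are $2t$ vertices on which one colour forms a $K_t$ or a $K_{t,t}$. Fox and Sudakov~\cite{FS} proved that $n\geq \eps^{-O(t)}$ is enough. For fixed $t\geq 3$, Gir\~ao and Narayanan~\cite{GN} lowered this to $n\geq C(t)\eps^{-t}$, which matches the K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST} for finding an ordinary copy of $K_{t,t}$.

We consider the minimum degree version of this problem, proposed by Pegden and first studied by Kam\v{c}ev and M\"uyesser~\cite{KM}. A $2$-coloured $K_n$ is \textbf{locally $\eps$-balanced} if all its red degrees and all its blue degrees are at least $\eps n$. Two kinds of pattern are relevant. An \textbf{induced $K_{t,s}$} consists of two disjoint cliques of the same colour, of sizes $t$ and $s$, completely joined in the other colour. The pattern $\Pc_t$ has four parts $V_1,\dots,V_4$ of size $t$. Its blue edges are those inside $V_2$, those inside $V_3$, and those between $V_i$ and $V_{i+1}$ for $i=1,2,3$; the rest are red.

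\begin{theorem}[Kam\v{c}ev--M\"uyesser \cite{KM}, Gir\~ao--Munh\'a Correia \cite{GMC}]\label{thm:old}
There is an absolute constant $C$ such that the following holds for $n\geq \eps^{-Ct}$. Every locally $\eps$-balanced $K_n$ contains an induced $K_{t,t}$ or a $\Pc_t$, and every locally $(1/4+\eps)$-balanced $K_n$ contains an induced $K_{t,t}$.
\end{theorem}

Both statements were discovered in~\cite{KM}, where the first was proved for $n\geq 2^{Ct/\eps^{16}}$. The bound above was conjectured there and proved in~\cite{GMC}, and it is the best previous bound that we know of. For fixed $t$, it says that minimum degree $n^{1-1/(Ct)}$ in both colours forces one of the patterns. Kam\v{c}ev and M\"uyesser asked for the true threshold, and Gir\~ao and Munh\'a Correia proposed an answer.\footnote{In the concluding problem of~\cite{GMC} the exponent is printed as $2-1/t$. As the problem concerns degrees, $1-1/t$ is evidently meant.}

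\begin{question}[\cite{GMC}]\label{q:main}
Is there a constant $C(t)$ such that minimum degree $C(t)n^{1-1/t}$ in both colours forces an induced $K_{t,t}$ or a $\Pc_t$? Does minimum degree $n/4+C(t)n^{1-1/t}$ in both colours force an induced $K_{t,t}$?
\end{question}

We answer both parts positively. Moreover, $C(t)$ can be taken to be an absolute constant, so that one bound covers the whole range of $t$ and $\eps$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $t\geq 2$, $\eps>0$ and $n\geq (C/\eps)^t$, every locally $\eps$-balanced $K_n$ contains an induced $K_{t,t}$ or a $\Pc_t$.
\end{theorem}

\begin{theorem}\label{thm:quarter}
For all $s\geq t\geq 2$, $\eps>0$ and $n>2^{23s}\eps^{-t}$, every locally $(1/4+\eps)$-balanced $K_n$ contains an induced $K_{t,s}$.
\end{theorem}

Constructions in Section~\ref{sec:lower} show that lowering the exponent of $1/\eps$ in Theorem~\ref{thm:main}, or in Theorem~\ref{thm:quarter} for $t\geq 3$, would improve the exponent in the K\H{o}v\'ari--S\'os--Tur\'an theorem. It is known that $\ex(n,K_{t,s})=\Theta(n^{2-1/t})$ for $s>(t-1)!$~\cite{ARS}. Hence the exponent in Theorem~\ref{thm:main} is optimal for $t=2,3$, and the one in Theorem~\ref{thm:quarter} is optimal whenever $t\geq 3$ and $s>(t-1)!$. For $s=t\geq 4$, both are optimal if the well-known conjecture $\ex(n,K_{t,t})=\Theta(n^{2-1/t})$ holds.

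We deduce Theorem~\ref{thm:main} from a stronger result, which is tight for every $t\geq 2$ without any conjecture. A \textbf{homogeneous $t$-pair} is a pair $(A,A')$ of disjoint monochromatic $t$-cliques such that all edges between $A$ and $A'$ have the same colour. We call it an \textbf{alternating $(t,b)$-book} if at least $b$ vertices are joined to all of $A$ in blue and to all of $A'$ in red, and at least $b$ vertices are joined to all of $A$ in red and to all of $A'$ in blue.

\begin{theorem}\label{thm:book}
There is an absolute constant $C_0$ such that the following holds. Let $t\geq 2$, and let $G$ be a locally $\eps$-balanced $K_n$.
\begin{enumerate}[label=(\alph*)]
\item If $n\geq (C_0/\eps)^t$, then $G$ contains an alternating $(t,(\eps/C_0)^t n)$-book.
\item If $\gamma>0$, $\eps\leq \eps_0(t,\gamma)$ and $n\geq n_0(t,\gamma,\eps)$, then $G$ contains an alternating $(t,(1-\gamma)\eps^t n)$-book.
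\end{enumerate}
\end{theorem}

In part (b) even the leading constant is best possible. Indeed, given $\eps<1/2$, choose $q\in(\eps,1/2)$ with $q(1-q)<\eps$, and colour each edge blue independently with probability $q$. By Chernoff's bound, for large $n$ the result is almost surely locally $\eps$-balanced and has no alternating $(t,\eps^t n)$-book.

Finally, we describe the colourings that avoid these patterns, with no assumption on the degrees. A colouring is \textbf{split} if its vertex set is the disjoint union of a red clique and a blue clique. It is \textbf{threshold} if the vertices can be ordered so that each one sends edges of only one colour to the later vertices.

\begin{theorem}\label{thm:structure}
Let $s\geq t\geq 2$, and let $G$ be any $2$-coloured $K_n$.
\begin{enumerate}[label=(\alph*)]
\item If $G$ has no induced $K_{t,s}$, then it can be made split by recolouring at most $2^{22s/t}n^{2-1/t}$ edges.
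\item If $G$ has no induced $K_{t,t}$ and no $\Pc_t$, then it can be made threshold by recolouring at most $Cn^{2-1/t}$ edges, with $C$ as in Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

We remark that part (a) with an unspecified constant $C(s,t)$, and so the second half of Question~\ref{q:main}, can also be obtained by combining a partition theorem of Chudnovsky and Seymour~\cite{CS} with the induced Tur\'an theorem of Loh, Tait, Timmons and Zhou~\cite{LTTZ}. Our contribution there is the uniform bound. Most of the work in this paper goes into the first half of the question.

\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:prelims} fixes notation and states the three propositions behind Theorem~\ref{thm:book}. In Section~\ref{sec:proofs} we derive the main theorems and then prove the results they depend on. Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:conc} discusses what remains open.

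\section{Preliminaries and proof outline}\label{sec:prelims}

\subsection{Notation}

Throughout, $G$ is a red--blue coloured complete graph on a set $V$ of $n\geq 2$ vertices, and $t\geq 2$ is an integer. For $A\subseteq V$, we write $N_{\rm b}(A)$ and $N_{\rm r}(A)$ for the common blue and common red neighbourhoods of $A$; both are disjoint from $A$. We put
\[ w(A,A')=|N_{\rm b}(A)\cap N_{\rm r}(A')|, \]
and omit the braces around single vertices. Thus a homogeneous $t$-pair $(A,A')$ is an alternating $(t,b)$-book if $w(A,A')\geq b$ and $w(A',A)\geq b$.

For $\sigma>0$, a pair $(U,Y)$ of possibly overlapping subsets of $V$ is \textbf{$\sigma$-sparse} if
\begin{itemize}
\item every vertex of $Y$ has at most $\sigma|U|$ blue neighbours in $U$, and
\item one colour, called \textbf{rare}, has at most $\sigma|U|^2/2$ edges inside $U$.
\end{itemize}
The rare colour may be either red or blue.

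We use the Erd\H{o}s--Szekeres bound~\cite{ES} in the form that any $4^k/2$ vertices contain a monochromatic $k$-clique. We use Chernoff's bound in the following form: if $X$ is a sum of independent indicator variables, $\er{X}\leq a$ and $0<\delta\leq 1$, then $\pr{|X-\er{X}|>\delta a}\leq 2e^{-\delta^2a/3}$.

\subsection{Proof overview}

The argument of~\cite{KM} counts alternating $4$-cycles and then turns the count into a blow-up. Doing the second step by dependent random choice (see~\cite{DRC}) gives the following estimate, which already yields a short proof of the first half of Theorem~\ref{thm:old}.

\begin{proposition}\label{prop:dense}
If $N\geq \delta^{-17t}$, then every locally $\delta$-balanced $K_N$ contains an alternating $(t,\delta^{17t}N)$-book.
\end{proposition}

This method loses a constant factor in the exponent, in part because it controls only the product $w(A,A')w(A',A)$. The loss is harmless if $\delta$ is as large as about $1/\log(1/\eps)$, even when $N$ is only about $\delta^2\eps n$. So we look for a subgraph which is much better balanced than $G$. The next statement, proved using the minimax theorem, says what happens when there is none.

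\begin{proposition}\label{prop:dichotomy}
Let $0<\delta\leq 1/8$, and let $m\leq n$ be a real number with $\delta^3m\geq 10\ln n$. For every $2$-coloured $K_n$, at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Some set of at least $\delta^2m/2$ vertices induces a locally $\delta$-balanced colouring.
\item Possibly after swapping the colours, there is a $16\delta$-sparse pair $(U,Y)$ with $|U|\geq \delta m/4$ and $|V\setminus Y|\leq m$.
\end{enumerate}
\end{proposition}

Sets which see most of the graph in one colour also appear in~\cite{GMC}, where they are built by an iterative argument. What matters for us is that $U$ has nearly $\eps n$ vertices, while $Y$ misses only a fraction of each neighbourhood.

In case (ii), the blue graph between $U$ and $Y$ is dense enough for us to cover half of $U$ by disjoint cliques with large common blue neighbourhoods. It is also so sparse that a typical one of these cliques hardly interferes with the rest of the graph, and this lets us find the two halves of the book one after the other. Each clique gets $2g$ spare vertices, which we discard to remove the few edges of the wrong colour.

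\begin{proposition}\label{prop:sparse}
Let $g\geq 0$ and $r\geq 1$ be integers, let $\eta,p\in(0,1)$, and put $h=t+2g$ and $\sigma=\eta(g+1)/(20h)$. Let $(U,Y)$ be a $\sigma$-sparse pair such that $p^r|U|\geq 2\cdot 8^h$ and every vertex of $U$ has at least $pn/(1-\eta)$ blue neighbours in $Y$. Then $G$ contains an alternating $(t,b)$-book with
\[ b=(1-\eta)\binom ht^{-1}4^{-h^2/r}p^hn-t. \]
\end{proposition}

We will take $g$ to be about $t/\log(1/\eps)$. The spare vertices then cost a factor of only $2^{O(t)}$, and $\sigma$ is large enough for Proposition~\ref{prop:dense} to handle case (i).

\section{Proofs of the upper bounds}\label{sec:proofs}

\subsection{Proofs of the main theorems}

In this subsection we assume the three propositions, as well as Theorem~\ref{thm:structure}(a), which is proved independently in Section~\ref{sec:split}.

\begin{proof}[Proof of Theorem~\ref{thm:book}]
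The two parts differ only in the choice of parameters. Given $0<\eta\leq 1/2$ and integers $g\geq 0$ and $r\geq 1$, put
\[ h=t+2g,\qquad \delta=\frac{\eta(g+1)}{320h},\qquad m=\eta\eps n,\qquad p=(1-\eta)^2\eps, \]
and
\[ b_1=\frac{\delta^{18t}m}{2},\qquad b_2=(1-\eta)\binom ht^{-1}4^{-h^2/r}p^hn-t. \]
We claim that $G$ contains an alternating $(t,\min\{b_1,b_2\})$-book, provided that
\begin{equation}\label{eq:cond}
\delta^3m\geq 10\ln n,\qquad b_1\geq 1,\qquad p^r\delta m\geq 8^{h+1}.
\end{equation}
Apply Proposition~\ref{prop:dichotomy}. In case (i), the balanced set has size $N$ with $\delta^{17t}N\geq \delta^{17t+2}m/2\geq b_1\geq 1$, and we use Proposition~\ref{prop:dense}. In case (ii), every vertex has at least $\eps n-m=pn/(1-\eta)$ blue neighbours in $Y$, and $p^r|U|\geq 2\cdot 8^h$. So Proposition~\ref{prop:sparse} applies with $\sigma=16\delta$. This proves the claim.

For (a), note that $\eps\leq 1/2$, so $L=\log_2(1/\eps)\geq 1$. Take $\eta=1/2$, $g=\lfloor t/L\rfloor$ and $r=t-1$. Then $h\leq 3t$ and $g+1\geq\max\{1,t/L\}$, so
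\[ \delta\geq \frac{1}{1920}\max\left\{\frac1t,\frac1L\right\}. \]
Write $x=(\eps/C_0)^tn\geq 1$. In each of the next four displays, the last inequality holds when $C_0$ is a large enough absolute constant. Since $\eps\geq C_0n^{-1/2}$ and $L\leq\log_2n$,
\[ \delta^3m\geq \frac{C_0\sqrt n}{2(1920\log_2n)^3}\geq 10\ln n. \]
Since $\delta\geq 1/(1920t)$,
\[ p^r\delta m\geq \frac{(\eps/4)^tn}{960t}\geq\frac{(C_0/4)^t}{960t}\geq 8^{3t+1}. \]
Since $\delta\geq 1/(1920L)$, there is an absolute constant $c>0$ with $\delta^{18}\geq c\sqrt\eps$. As $t/2+1\leq t$,
\[ b_1\geq \frac{c^t\eps^{t/2+1}n}{4}\geq \frac{(cC_0)^t}{4}\,x\geq x. \]
Finally, $\binom ht\leq 2^{3t}$, $h^2/r\leq 18t$ and $p^h\geq 4^{-3t}\eps^{t+2t/L}=2^{-8t}\eps^t$, so
\[ b_2\geq 2^{-48t}\eps^tn-t=(2^{-48}C_0)^tx-t\geq x. \]
Thus \eqref{eq:cond} holds and $\min\{b_1,b_2\}\geq x$, as required.

For (b), take $g=0$, and choose $\eta$ and $r$, depending only on $t$ and $\gamma$, so that $(1-\eta)^{2t+1}4^{-t^2/r}\geq 1-\gamma/2$. Then $b_2\geq (1-\gamma/2)\eps^tn-t$. Now $\delta$ depends only on $t$ and $\gamma$, and for $\eps\leq\eps_0:=\delta^{18t}\eta/2$ we have $b_1\geq\eps^2n\geq\eps^tn$. For large $n$, \eqref{eq:cond} holds and $\min\{b_1,b_2\}\geq(1-\gamma)\eps^tn$.
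\end{proof}

To pass from books to the patterns, we need a standard Ramsey-type fact.

\begin{lemma}\label{lem:pair}
If $X,X'\subseteq V$ are disjoint sets of size at least $16^t$, then there is a homogeneous $t$-pair $(A,A')$ with $A\subseteq X$ and $A'\subseteq X'$.
\end{lemma}
\begin{proof}
Take a monochromatic $2t$-clique in $X$. Every vertex of $X'$ is joined in a single colour to some $t$ of its vertices. There are $2\binom{2t}t\leq 4^t$ choices of a colour and a $t$-subset $A$, so one choice works for at least $4^t$ vertices of $X'$. Let $A'$ be a monochromatic $t$-clique among them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=16C_0$. Theorem~\ref{thm:book}(a) gives an alternating $(t,16^t)$-book $(A_1,A_2)$. By Lemma~\ref{lem:pair}, there is a homogeneous $t$-pair $(B_1,B_2)$ such that $A_i$ is joined to $B_j$ in blue if $i=j$, and in red otherwise. We finish with the case analysis of~\cite{KM}. Suppose there is no induced $K_{t,t}$. If the clique $A_1$ is red, then in turn $B_1$ is blue, $A_2$ is red and $B_2$ is blue. If $A_1$ is blue, then in turn $B_2$ is red, $A_2$ is blue and $B_1$ is red. Neither $(A_1,A_2)$ nor $(B_1,B_2)$ is an induced $K_{t,t}$, so $A_1\cup A_2$ and $B_1\cup B_2$ are cliques of opposite colours. Together they form a $\Pc_t$.
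\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
By Theorem~\ref{thm:main} with $\eps=CN^{-1/t}$, every set of $N\geq 1$ vertices contains a vertex with fewer than $CN^{1-1/t}\leq Cn^{1-1/t}$ neighbours of some colour in that set. Starting from $V$, repeatedly choose such a vertex, recolour those edges, and remove the vertex from the set. The order of removal shows that the new colouring is threshold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Suppose there is no induced $K_{t,s}$. By Theorem~\ref{thm:structure}(a), there is a partition $V=X\cup Y$ such that the blue edges inside $X$ and the red edges inside $Y$ number at most $2^{22s/t}n^{2-1/t}$ in total. As in~\cite{KM}, we add up the blue degrees of the vertices in $X$ and the red degrees of those in $Y$. Each edge between $X$ and $Y$ is counted exactly once, so
\[ (1/4+\eps)n^2\leq |X||Y|+2\cdot 2^{22s/t}n^{2-1/t}\leq n^2/4+2^{23s/t}n^{2-1/t}. \]
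This gives $n\leq 2^{23s}\eps^{-t}$, a contradiction.
\end{proof}

\subsection{Finding cliques with large common neighbourhoods}

The next lemma combines dependent random choice with the averaging argument of Erd\H{o}s~\cite{E} for counting monochromatic cliques. A count similar to the case $r=1$ is used in~\cite{LTTZ}. Taking $r$ comparable to $k$ reduces the loss from $2^{O(k^2)}$ to $2^{O(k)}$, which we need in order to get absolute constants.

\begin{lemma}\label{lem:drc}
Let $k,r,R$ be positive integers, let $p>0$, let $U$ and $Y$ be non-empty finite sets, and let $F\subseteq U\times Y$ satisfy $|F|\geq p|U||Y|$. Let $\Kc$ be a family of $k$-subsets of $U$ such that every $R$-subset of $U$ contains a member of $\Kc$. If $p^r|U|\geq 2R$, then for some $A\in\Kc$ the set $N_F(A)=\{y\in Y: A\times\{y\}\subseteq F\}$ satisfies
\[ |N_F(A)|\geq (2R)^{-k/r}p^k|Y|. \]
In particular, if $U\subseteq V$ and $p^r|U|\geq 4^k$, then $|N_F(A)|\geq 4^{-k^2/r}p^k|Y|$ for some monochromatic $k$-clique $A\subseteq U$.
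\end{lemma}
\begin{proof}
By averaging over $R$-subsets, every $W\subseteq U$ with $|W|\geq R$ contains at least $\binom{|W|}k/\binom Rk\geq(|W|/R)^k$ members of $\Kc$. Choose $y_1,\dots,y_r\in Y$ uniformly and independently, and let $W$ be the set of $x\in U$ with $(x,y_i)\in F$ for all $i$. By convexity, $\er{|W|}\geq p^r|U|$. Let $\xi=|W|$ if $|W|\geq R$, and $\xi=0$ otherwise. Then $\er{\xi}\geq p^r|U|-R\geq p^r|U|/2$. The expected number of members of $\Kc$ inside $W$ is
\[ \sum_{A\in\Kc}\left(\frac{|N_F(A)|}{|Y|}\right)^r\geq\er{(\xi/R)^k}\geq\left(\frac{p^r|U|}{2R}\right)^k. \]
The sum has at most $|U|^k$ terms, and the largest one gives the required set. For the last statement, take $R=4^k/2$.
\end{proof}

Proposition~\ref{prop:dense} follows from a version of this argument for pairs. The count of alternating cycles that starts the proof uses vertices of smallest degree, an idea taken from~\cite{KM}.

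\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Note that $\delta\leq 1/2$. Let $S$ consist of $\lceil\delta N/2\rceil$ vertices of smallest blue degree, and let $x\in S$. Each blue neighbour of $x$ has at least $\delta N-(|S|-1)\geq\delta N/2$ red neighbours outside $S$, so $\sum_{x'\notin S}w(x,x')\geq\delta^2N^2/2$. For $x'\notin S$ we have
\[ w(x',x)-w(x,x')=|N_{\rm b}(x')|-|N_{\rm b}(x)|\geq 0. \]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:count}
\sum_{x,x'}w(x,x')w(x',x)\geq\sum_{x\in S}\sum_{x'\notin S}w(x,x')^2\geq\frac{\delta N}2\cdot\frac{\delta^4N^3}4\geq\delta^8N^4.
\end{equation}

Choose vertices $y_1,\dots,y_t,y_1',\dots,y_t'$ uniformly and independently. Let $X$ be the set of vertices joined to every $y_i$ in blue and to every $y_i'$ in red, and define $X'$ in the same way with the colours swapped. These sets are disjoint. By \eqref{eq:count} and convexity,
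\[ \er{|X||X'|}=\sum_{x,x'}\left(\frac{w(x,x')w(x',x)}{N^2}\right)^t\geq\delta^{8t}N^2. \]
Put $R=16^t$. Let $\xi=|X||X'|$ if $|X|,|X'|\geq R$, and $\xi=0$ otherwise. Since $\delta^{8t}N\geq 2^{9t}\geq 2R$, we have $\er{\xi}\geq\delta^{8t}N^2-RN\geq\delta^{8t}N^2/2$. By Lemma~\ref{lem:pair} and averaging over pairs of $R$-subsets, at least $(\xi/R^2)^t$ homogeneous $t$-pairs $(A,A')$ have $A\subseteq X$ and $A'\subseteq X'$. Taking expectations gives
\[ \sum_{(A,A')}\left(\frac{w(A,A')w(A',A)}{N^2}\right)^t\geq\left(\frac{\delta^{8t}N^2}{2R^2}\right)^t, \]
where the sum is over all homogeneous $t$-pairs. There are at most $N^{2t}$ of them, so one satisfies $w(A,A')w(A',A)\geq\delta^{8t}N^2/(2R^2)\geq\delta^{17t}N^2$. Both factors are at most $N$, and so both are at least $\delta^{17t}N$.
\end{proof}

\subsection{Balanced subgraphs and sparse pairs}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
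For $f\colon V\to[0,1]$ and $S\subseteq V$, write $f(S)=\sum_{x\in S}f(x)$. Let $\Delta_a$ be the polytope of such functions with $f(V)=a$, and put $u=\delta m$.

Suppose that $a\in\{u,m\}$, $f\in\Delta_a$, and a colour is given. A \emph{rounding} of $f$ is a set $T$ such that $\big||T\cap S|-f(S)\big|\leq\delta a$ whenever $S$ is $V$ or the neighbourhood of a vertex in the given colour. A rounding always exists. Indeed, if we put each $x$ in $T$ independently with probability $f(x)$, then by Chernoff's bound we fail with probability at most $2(n+1)n^{-10/3}<1$.

For each colour $c$, consider the bilinear function on $\Delta_u\times\Delta_m$ given by
\[ \beta_c(f,f')=\sum_{x\in V}f(x)f'(N_c(x))=\sum_{y\in V}f'(y)f(N_c(y)). \]
By von Neumann's minimax theorem, $\min_f\max_{f'}\beta_c=\max_{f'}\min_f\beta_c$. Call this value $v_c$.

\smallskip
\emph{Case 1: $v_c\geq 6\delta um$ for both colours.} For each $c$, take $f'_c\in\Delta_m$ with $\beta_c(f,f'_c)\geq 6\delta um$ for all $f\in\Delta_u$. The set $E_c=\{x: f'_c(N_c(x))<6\delta m\}$ has fewer than $u$ elements, since otherwise $f=(u/|E_c|)\mathbf 1_{E_c}$ would violate this inequality. Let $T_c$ be a rounding of $f'_c$ for the colour $c$, and put
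\[ W=(T_{\rm r}\cup T_{\rm b})\setminus(E_{\rm r}\cup E_{\rm b}). \]
Then $m/2\leq(1-3\delta)m\leq|W|\leq 3m$. Every vertex of $W$ has at least $6\delta m-\delta m-2u=3\delta m$ neighbours of each colour in $W$. Hence (i) holds.

\smallskip
\emph{Case 2: $v_c<6\delta um$ for some colour, say blue.} Take $f\in\Delta_u$ with $\beta_{\rm b}(f,f')<6\delta um$ for all $f'\in\Delta_m$. The set $Z=\{y: f(N_{\rm b}(y))\geq 6\delta u\}$ has fewer than $m$ elements, since otherwise $f'=(m/|Z|)\mathbf 1_Z$ would violate this inequality. Let $Y=V\setminus Z$, and let $U_0$ be a rounding of $f$ for the colour blue. Then $|U_0|\geq 7u/8$, and every vertex of $Y$ has at most $7\delta u\leq 8\delta|U_0|$ blue neighbours in $U_0$.

Starting from $U_0$, repeatedly delete a vertex which has fewer than $\delta|U_0|$ neighbours of some colour among the remaining vertices, and label it with that colour. If the process stops at a non-empty set, then this set is locally $\delta$-balanced and has at least $\delta|U_0|\geq\delta^2m/2$ vertices, so (i) holds. Otherwise, let $U$ be the set of vertices with the more common label. Then $|U|\geq|U_0|/2\geq\delta m/4$, and $U$ spans at most $\delta|U_0||U|\leq 2\delta|U|^2$ edges of that colour. So $(U,Y)$ is $16\delta$-sparse, and (ii) holds.
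\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Put $b_0=4^{-h^2/r}p^hn$. We use the following fact twice.
\begin{itemize}
\item[$(*)$] Let $U'\subseteq U$ and $Y'\subseteq Y$. If $|U'|\geq 2^{-h-1}|U|$ and each vertex of $U'$ has at least $pn$ blue neighbours in $Y'$, then some monochromatic $h$-clique in $U'$ has at least $b_0$ common blue neighbours in $Y'$.
\end{itemize}
Since $p^r|U'|\geq 4^h$, this is Lemma~\ref{lem:drc} applied to the set of blue pairs in $U'\times Y'$, viewed as a subset of $U'\times V$.

By $(*)$, we can greedily cover at least half of $U$ with disjoint monochromatic $h$-cliques, each having at least $b_0$ common blue neighbours in $Y$. Let $A$ be one of them, chosen uniformly at random, and let $B=N_{\rm b}(A)\cap Y$. Each vertex lies in $A$ with probability at most $2h/|U|$. By Markov's inequality, every fixed $S\subseteq U$ satisfies
\begin{equation}\label{eq:markov}
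\pr{|A\cap S|>g}\leq\frac{2h|S|}{(g+1)|U|}=\frac\eta{10}\cdot\frac{|S|}{\sigma|U|}.
\end{equation}

Call $y\in Y$ \emph{light} if it has at most $g$ blue neighbours in $A$. By \eqref{eq:markov}, each $y\in Y$ is light with probability at least $1-\eta/10$. Call $x\in U$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item $x\notin A$;
\item $x$ sends at most $g$ edges of the rare colour to $A$;
\item $x$ has at least $pn$ light blue neighbours;
\item $x$ has at most $10\sigma|B|$ blue neighbours in $B$.
\end{enumerate}
In expectation, each condition fails for at most $|U|/10$ vertices. For (G1), we have $|U|\geq 2\cdot 8^h\geq 10h$. For (G2), sum \eqref{eq:markov} over the rare-coloured neighbourhoods inside $U$, whose sizes add up to at most $\sigma|U|^2$. If (G3) fails, then more than an $\eta$-fraction of the blue neighbours of $x$ in $Y$ are not light, which has probability at most $1/10$. For (G4), note that there are always at most $\sigma|U||B|$ blue pairs in $U\times B$.

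Fix a choice of $A$ for which at least $|U|/2$ vertices are good. By (G2) and the pigeonhole principle, there are a set $A^*\subseteq A$ of size $t+g$ and a set $U'$ of at least $2^{-h-1}|U|$ good vertices with no rare-coloured edge between $A^*$ and $U'$. By (G3) and $(*)$, there are a monochromatic $h$-clique $A'\subseteq U'$ and a set $B'\subseteq N_{\rm b}(A')$ of at least $b_0$ light vertices.

It remains to discard the spare vertices. Each vertex of $B'$ is light, so some $t$-subset of $A^*$ contains none of its blue neighbours. Hence there is a $t$-set $T\subseteq A^*$ such that at least $b_0/\binom ht$ vertices of $B'$ have no blue neighbour in $T$. By (G4), a vertex of $B$ has on average at most $10\sigma h=\eta(g+1)/2$ blue neighbours in $A'$, so at least $(1-\eta)|B|$ vertices of $B$ have at most $g$. Hence there is a $t$-set $T'\subseteq A'$ such that at least $(1-\eta)b_0/\binom ht$ vertices of $B$ have no blue neighbour in $T'$.

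By (G1) and the choice of $U'$, the pair $(T,T')$ is homogeneous. A vertex with no blue neighbour in $T'$ lies in $T'\cup N_{\rm r}(T')$, and the same holds for $T$. As $B\subseteq N_{\rm b}(T)$ and $B'\subseteq N_{\rm b}(T')$, both $w(T,T')$ and $w(T',T)$ are at least $(1-\eta)b_0/\binom ht-t$.
\end{proof}

\subsection{Colourings with no induced biclique}\label{sec:split}

As in~\cite{GMC}, we pack the colouring with sets that have no large clique in one of the colours. Here these sets have size independent of $\eps$, and they are only used to find large sets to which Lemma~\ref{lem:drc} applies.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
Call a set of vertices \emph{$R$-red} if each of its $R$-subsets contains a red $K_s$, and define \emph{$R$-blue} likewise. Sets with fewer than $R$ elements have both properties. Let $e_{\rm b}(P,Q)$ be the number of blue ordered pairs in $P\times Q$. The next claim also holds with the colours swapped.

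\begin{claim}\label{cl:density}
Let $P$ and $Q$ be $R$-red sets, not necessarily disjoint, with $1\leq|P|\leq|Q|$. Then $e_{\rm b}(P,Q)\leq(2R^2/|P|)^{1/t}|P||Q|$.
\end{claim}
\begin{proof}
Otherwise $p=e_{\rm b}(P,Q)/(|P||Q|)$ satisfies $p^t|P|\geq 2R^2$. Lemma~\ref{lem:drc} with $k=r=t$ gives a red $t$-clique in $P$ with at least $p^t|Q|/(2R)\geq R$ common blue neighbours in $Q$. These contain a red $K_s$, so we have an induced $K_{t,s}$.
\end{proof}

Put $M=2^{8s}$.

\begin{claim}\label{cl:quarter}
Every non-empty $W\subseteq V$ has a subset of size at least $|W|/4$ which is $M$-red or $M$-blue.
\end{claim}
\begin{proof}
We may assume $|W|\geq M$. Take a maximal family of disjoint $M$-subsets of $W$ with no blue $K_s$, and let $P$ be their union. By maximality, $W\setminus P$ is $M$-blue. Each member of the family is $4^s$-red, and $2\cdot 16^s/M\leq 10^{-t}$. Applying Claim~\ref{cl:density} to every ordered pair of members, equal or not, gives $e_{\rm b}(P,P)\leq|W|^2/10$. In the same way, we find $Q\subseteq W$ such that $W\setminus Q$ is $M$-red and $Q$ contains at most $|W|^2/10$ red ordered pairs. So $I=P\cap Q$ satisfies $|I|(|I|-1)\leq|W|^2/5$. As $|W|\geq 10$, this forces $|I|\leq|W|/2$. Hence $W\setminus P$ or $W\setminus Q$ has at least $|W|/4$ elements.
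\end{proof}

Applying Claim~\ref{cl:quarter} repeatedly, we partition $V$ into non-empty sets $W_0,W_1,\dots$, each $M$-red or $M$-blue, with $|W_i|\leq(3/4)^in$. Let $X$ be the union of the $M$-red parts, and let $Y=V\setminus X$. Suppose $W_i,W_j\subseteq X$ and $|W_i|\leq|W_j|$, where possibly $i=j$. Since $1-1/t\geq 1/2$, Claim~\ref{cl:density} gives
\[ e_{\rm b}(W_i,W_j)\leq(2M^2)^{1/t}|W_i|^{1-1/t}|W_j|\leq 2^{17s/t}(3/4)^{(i+j)/2}n^{2-1/t}. \]
The same bound holds for the red pairs between two parts of $Y$. We have $\sum_{i,j\geq0}(3/4)^{(i+j)/2}<56$, and each edge corresponds to two ordered pairs. So the blue edges inside $X$ and the red edges inside $Y$ number at most $28\cdot 2^{17s/t}n^{2-1/t}\leq 2^{22s/t}n^{2-1/t}$ in total. Recolouring them makes $G$ split.
\end{proof}

\section{Constructions}\label{sec:lower}

We now justify the claims about optimality made after Theorem~\ref{thm:quarter}. Dense $K_{t,t}$-free graphs are used for the same purpose in~\cite{GN}. The second construction perturbs the extremal colouring of~\cite{KM}; a random perturbation of it appears in~\cite{GMC}.

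\begin{proposition}\label{prop:lower}
Fix $s\geq t\geq 2$, and let $n$ be large.
\begin{enumerate}[label=(\alph*)]
\item Some $2$-coloured $K_n$ with minimum degree $\Omega(\ex(n,K_{t,t})/n)$ in both colours has no induced $K_{t,t}$ and no $\Pc_t$.
\item If $t\geq 3$, then some $2$-coloured $K_n$ with minimum degree $n/4+\Omega(\ex(n,K_{t,s})/n)$ in both colours has no induced $K_{t,s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first note that for $n/5\leq N\leq n$ there is a bipartite $K_{t,s}$-free graph $H_N$ on $N$ vertices with minimum degree at least $d$, where $d=\Omega(\ex(n,K_{t,s})/n)$. Indeed, an extremal graph on $N$ vertices has a bipartite subgraph with minimum degree at least $\ex(N,K_{t,s})/(2N)$, and this quantity is $\Omega(\sqrt N)$. Take disjoint copies of this subgraph with between $N$ and $2N$ vertices in total, and pass to a random set of $N$ vertices. By concentration of the hypergeometric distribution, with high probability all degrees are at least $\ex(N,K_{t,s})/(8N)$. This suffices, as $\ex(N,K_{t,s})/\binom N2$ is non-increasing in $N$.

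For (a), take $s=t$, and let $H$ be the disjoint union of $H_{\lfloor n/2\rfloor}$ and $H_{\lceil n/2\rceil}$, with bipartition $(X,Y)$. Make $X$ a red clique and $Y$ a blue clique. Colour an edge between $X$ and $Y$ blue if it lies in $H$, and red otherwise. Each vertex has at least $d$ blue neighbours in its own half of $H$ and at least $d$ red neighbours in the other half. The colouring is split, so it has no induced $K_{2,2}$.

Suppose it contains a $\Pc_t$, with red clique $A$ and blue clique $B$ of size $2t$. At most one vertex of $B$ lies in $X$. Each vertex of $A$ has $t\geq 2$ red neighbours in $B$, so it has a red neighbour in $Y$. Hence $A\subseteq X$, and symmetrically $B\subseteq Y$. But then $H$ contains a $K_{t,t}$, a contradiction.

For (b), partition the vertices into parts $V_1,\dots,V_4$ as equally as possible, and colour the edges by the rule defining $\Pc_t$. Then, inside each $V_i$, flip the colours on a copy of $H_{|V_i|}$. All red and blue degrees are now at least $\lfloor n/4\rfloor+d$. The parts $V_1$ and $V_4$ contain no blue $K_{t,s}$, while $V_2$ and $V_3$ contain no red triangle.

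The two colours play symmetric roles, so it is enough to rule out red cliques $A$ and $B$, of sizes $t$ and $s$, completely joined in blue. Suppose some $V_i$ contains vertices $a\in A$ and $b\in B$. Every other vertex of $A\cup B$ sees $a$ and $b$ in different colours, so $A\cup B\subseteq V_i$, which is impossible. Hence the sets of indices of the parts met by $A$ and by $B$ are disjoint, and they are completely joined in the path $1234$. One of these two sets must be $\{2\}$ or $\{3\}$. As $t\geq 3$, this gives a red triangle in $V_2$ or $V_3$, a contradiction.
\end{proof}

The assumption $t\geq 3$ cannot be dropped from (b). Bl\'azsik, Hujter, Pluh\'ar and Tuza~\cite{BHPT} showed that a colouring with no induced $K_{2,2}$ becomes split after deleting at most five vertices. So for $s=t=2$ the threshold is $n/4+O(1)$.

\section{Concluding remarks}\label{sec:conc}

\textbf{Globally balanced colourings.} Our arguments also show that the constant in the theorem of Gir\~ao and Narayanan~\cite{GN} can be made uniform in $t$. That is, for a large absolute constant $C$, if $t\geq2$, $n\geq(C/\eps)^t$ and each colour has at least $\eps n^2$ edges, then there are $2t$ vertices on which one colour forms a $K_t$ or a $K_{t,t}$.

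Indeed, suppose there is no induced $K_{t,t}$, and take the partition from Section~\ref{sec:split} with $s=t$. At least $\eps n^2/2$ red edges meet $X$ and at least $\eps n^2/2$ blue edges meet $Y$, so $|X|,|Y|\geq\eps n/2\geq\sqrt n$. There are $O(\log n)$ parts and $n\geq C^t$, so there are an $M$-red part in $X$ and an $M$-blue part in $Y$, both of size at least $2^{t+1}M^2$. Apply Lemma~\ref{lem:drc} with $k=r=t$ and $p=1/2$ to the majority colour between them. We obtain a red $K_t$ joined in that colour to $M$ vertices of the second part, and these contain a blue $K_t$.

\medskip
\textbf{Lower bounds.} For fixed $t$, the minimum degree needed to force an induced $K_{t,t}$ or a $\Pc_t$ lies between $\Omega(\ex(n,K_{t,t})/n)$ and $Cn^{1-1/t}$. For $t\geq 4$ we do not have an unconditional matching lower bound. It would be interesting to know whether the threshold can be bounded above in terms of Zarankiewicz numbers without first determining them.

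\medskip
\textbf{Leading constants.} We have not tried to optimise the constants in Theorems~\ref{thm:main} and~\ref{thm:quarter}. For books, Theorem~\ref{thm:book}(b) shows that random colourings are asymptotically extremal as $\eps\to0$. Are they exactly extremal for small fixed $\eps$? In other words, must a locally $\eps$-balanced $K_n$ then contain an alternating $(t,b)$-book with $b=(\eps^t(1-\eps)^t-o(1))n$?

\end{document}
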